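\documentclass[11pt]{amsart}

\usepackage{amsfonts, amsmath, amsthm, amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\F}{\mathbb{F}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\Delta}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\rk}{\mathrm{rk}}
\newcommand{\coef}{\mathrm{Coef}}
\newcommand{\Top}{\mathrm{Top}}
\newcommand{\rmS}{\mathrm{S}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cW}{\mathcal{W}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[Set-depth-$\D$ formulas via triangular minors]{Hitting-set for Set-depth-$\D$ Formulas via Triangular Minors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In a \emph{set-depth-$\D$} formula, all the product gates of a layer split the variables along one common, unknown, partition. A bottom layer of products is exempt from this rule. Agrawal, Saha \& Saxena (STOC 2013) constructed, over every field, a hitting-set for such formulas in time polynomial in $\exp((2H^2\log s)^{H+1})$, where $s$ is the size and $H$ is the number of product layers.

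We give a short, self-contained proof of their theorem. It yields the bound $s^{O(\log s)}$ at every depth, matching what is known from the basis isolation method of Agrawal, Gurjar, Korwar \& Saxena.

We keep the weight assignments of that method and replace their analysis by a count. If no two heaviest monomials of a polynomial agree outside a set of variables, then their restrictions to that set index a \emph{triangular} minor of the coefficient matrix, so there are few such restrictions. The proof needs no shifts, no branching programs, no polynomials over algebras and no choice of bases.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A \emph{hitting-set} for a class of polynomials is a set of points on which no nonzero member of the class vanishes entirely. Constructing one is the blackbox form of polynomial identity testing (PIT). Agrawal, Saha and Saxena \cite{ASS13} did this in quasi-polynomial time for set-depth-$\D$ formulas of constant depth. This model contains the set-multilinear depth-$3$ circuits of Nisan and Wigderson \cite{NW97}. Their proof shifts the variables and establishes rank-concentration over a Hadamard algebra, by inverting a large transfer matrix.

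Most later work concerns the larger class of read-once oblivious algebraic branching programs (ROABPs). For size $s$, it provides hitting-sets of size
\begin{itemize}
\item $s^{O(\log s)}$ when the variable order is known \cite{FS13},
\item $s^{O(\log^2 s)}$ for multilinear ROABPs in an unknown order \cite{FSS14},
\item $s^{O(\log s)}$ for all ROABPs in an unknown order \cite{AGKS15}.
\end{itemize}
Better bounds hold in special cases, such as small width \cite{GKS17, GG20}, and the method of \cite{AGKS15} extends to circuits with a unique parse tree \cite{ST18}. Very recently, polynomial-size hitting-sets were found for polynomials with a small space of partial derivatives \cite{BLM26}, and hitting-sets of matrices for noncommutative formulas and branching programs \cite{O26, BLM26}. These two results assume characteristic zero and concern other models. For instance, the partial derivatives of $x_1\cdots x_n$ already span a space of dimension $2^n$.
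\medskip

\noindent\textbf{Basis isolation - the closest earlier proof:}
The simplest proof of the theorem of \cite{ASS13} that we know of goes through \cite{AGKS15}. One first converts the formula to an ROABP and views the latter as a polynomial with coefficients in a matrix algebra. One then builds a weight assignment that isolates a \emph{basis} of the span of these coefficients, meaning that every other coefficient depends linearly on strictly lighter basis elements. The construction takes about $\log n$ rounds. Each round picks a greedy basis in every block of variables and carries the resulting dependencies through the matrix product. A further lemma extracts, from the isolated basis, a monomial of the original polynomial that does not cancel.
\medskip

\noindent\textbf{Our contribution - counting the heaviest monomials:}
The bases above are there to keep track of cancellations inside the computation. We look only at the monomials that actually occur in the output polynomial $f$, so there are no cancellations to track. Our induction hypothesis reads:
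\begin{center}
\emph{no two heaviest monomials of $f$ differ only within a short interval of variables.}
\end{center}
By a triangular-matrix argument (Lemma \ref{lem:few}), this hypothesis implies that the heaviest monomials have few restrictions to each short interval. They then have few restrictions to each interval of twice the length, and one round of hashing tells these apart. Once the interval contains all the variables, the hypothesis says that the heaviest monomial is unique, which is all that a hitting-set needs. The formula is consulted just once, to bound a rank (Lemma \ref{lem:formula}).
\medskip

\noindent\textbf{What is borrowed -}
The running time is not new, and neither is the shape of the weights. Using $\log n$ hash functions of decreasing precedence, on blocks that double in length, is the scheme of \cite{AGKS15}. The hash functions are those of Klivans and Spielman \cite{KS01}, and the rank measure goes back to Nisan \cite{N91}. The principle that uniqueness at one scale leaves few candidates at the next is familiar from the isolation of paths \cite{KT16, vMP17} and of matchings \cite{FGT16}, where the count comes from a graph. Bounding rank by a triangular submatrix is a standard device, a relative of the fooling sets of communication complexity \cite{KN97}. Our contribution is the observation that this device supplies the count for an arbitrary low-rank polynomial, and thereby makes basis isolation unnecessary.

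\subsection{Our results}\label{sec:results}

\textit{Set-depth \& set-height formulas} - We use the model of \cite{ASS13}. A formula over a field $\F$ is a tree of $\Sigma$ and $\Pi$ gates. Its leaves are constants or variables from $\bx=(x_1,\ldots,x_n)$, and its wires may carry constants. Its \emph{size} counts all the gates, leaves included. Suppose that $\Sigma$-layers and $\Pi$-layers alternate, starting from a $\Sigma$-gate at the root. If there are $H\ge1$ $\Pi$-layers, numbered from the root, then the depth $\D$ is $2H$ or $2H+1$.

The $h$-th $\Pi$-layer \emph{respects} a partition $X_{h,1}\sqcup\cdots\sqcup X_{h,d_h}$ of $[n]$ if each of its gates has the form $\prod_j G_j$, where the subformula $G_j$ uses only variables indexed by $X_{h,j}$. The formula is \emph{set-depth-$\D$}, or \emph{set-height-$H$}, if every $\Pi$-layer respects some partition, with one exception: when $\D=2H$, the gates of the last $\Pi$-layer may compute any monomials. The generator is not told the partitions. Throughout, $n,s\ge2$.

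\begin{theorem}[Main]\label{thm:main}
Over any field $\F$, a hitting-set for the $n$-variate set-height-$H$ formulas of size at most $s$ can be constructed in time $(ns)^{O(\log n)}$. The implied constant is absolute, and the set does not depend on $H$.
\end{theorem}

\noindent\emph{Remarks.}
1. Under the usual convention $n\le s$, which is implicit in \cite{ASS13}, the time is $\exp(O(\log^2 s))$. This is polynomial in $\exp((2H^2\log s)^{H+1})$ for every $H\ge1$. So Theorem \ref{thm:main} contains the main theorem of \cite{ASS13}.\\
2. As in \cite{ASS13}, the points may lie in a small extension of $\F$. This cannot be avoided, since $x^q-x$ vanishes on $\F_q$.
\medskip

The two applications given in \cite{ASS13} follow as well. In both statements each $f_{i,j}$ is a sum of univariate polynomials, and $s$ bounds $n$, the fanins, the exponents and the degrees.

\begin{corollary}[Semi-diagonal depth-$4$]\label{cor:semi}
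Let $b$ be a constant. Over any field, the polynomials $\sum_{i=1}^k m_i\prod_{j=1}^b f_{i,j}^{e_{i,j}}$, where the $m_i$ are monomials, have a hitting-set constructible in time $s^{O(\log s)}$.
\end{corollary}

\begin{corollary}[Set-depth-$3$ with powers]\label{cor:powers}
Over any field, the polynomials $\sum_{i=1}^k\prod_{j=1}^d f_{i,j}(\bx_{X_j})^{e_{i,j}}$, where $X_1\sqcup\cdots\sqcup X_d$ is an unknown partition of $[n]$, have a hitting-set constructible in time $s^{O(\log s)}$.
\end{corollary}

\noindent\emph{Remark.} In \cite{ASS13} both corollaries need zero or large characteristic, and the second takes time $s^{O(\log^2 s)}$. The stronger forms above can also be derived from \cite{FS13, AGKS15}.

\subsection{Organization}

Section \ref{sec:basics} fixes notation and bounds the rank of a set-height formula. Section \ref{sec:few} proves the counting lemma. Section \ref{sec:isolate} applies it $\lceil\log_2 n\rceil$ times to isolate a monomial. Section \ref{sec:hitting} writes down the hitting-set and deduces the results above. The only outside fact we need, beyond elementary algebra, is Bertrand's postulate: for each integer $m\ge1$ there is a prime in $(m,2m]$.

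\section{The basics}\label{sec:basics}

\subsection{Polynomials and weights}

Write $\N:=\Z_{\ge0}$. For $f\in\F[\bx]$ and $e\in\N^n$, let $\coef(e)(f)$ be the coefficient of $\bx^e$ in $f$. Let $\rmS(f)$ be the set of those $e$ for which it is nonzero. Given $w\in\N^n$, the \emph{weight} of $e$ is the integer $w\cdot e=\sum_i w_ie_i$. When $f\ne0$ is understood, we put
$$\Top(w):=\{e\in\rmS(f)\ :\ w\cdot e\ge w\cdot e'\text{ for all }e'\in\rmS(f)\}.$$
These are the exponents of the \emph{heaviest} monomials of $f$.

For $I\subseteq[n]$, the \emph{pattern} $e_I$ of $e$ on $I$ is obtained by setting the coordinates outside $I$ to zero. We write $\Top(w)_I:=\{e_I: e\in\Top(w)\}$. Call $I$ \emph{rigid under $w$} if no two distinct elements of $\Top(w)$ agree outside $I$. Thus $\emptyset$ is always rigid, and $[n]$ is rigid exactly when $|\Top(w)|=1$.

\subsection{Matrices}

For $I\subseteq[n]$, the \emph{coefficient matrix} $M_I(f)$ has a row for each $u\in\N^n$ supported inside $I$, and a column for each $v\in\N^n$ supported outside $I$. Its $(u,v)$-th entry is $\coef(u+v)(f)$, so only finitely many entries are nonzero. Denote its rank by $\rk_I(f)$.

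Matrices of rank one correspond to nonzero products $g(\bx_I)\,g'(\bx_{[n]\setminus I})$. Hence $\rk_I(f)$ is the least number of such products that sum to $f$. It follows that
\begin{equation}\label{eqn:rank}
\rk_I(f_1+f_2)\le\rk_I(f_1)+\rk_I(f_2),\qquad \rk_I(f_1f_2)\le\rk_I(f_1)\cdot\rk_I(f_2).
\end{equation}
It also follows that $\rk_I(f)\le1$ if $f$ is a scalar multiple of a monomial, or if its variables lie all inside $I$ or all outside $I$.

Given a linear order on $[n]$, an \emph{interval} is a (possibly empty) set of indices that are consecutive in this order. We say that $f$ has \emph{interval-rank at most $r$} if, for some linear order, $\rk_I(f)\le r$ for all intervals $I$. The order is used only in the analysis.

\subsection{Proof ideas}

Hashing can separate polynomially many exponent vectors, so we would like low rank to force few patterns. For the whole of $\rmS(f)$ this fails: the product $\prod_i(1+x_i)$ has $\rk_I=1$ and $2^{|I|}$ patterns on $I$. The reason is that many rows of $M_I(f)$ can have their nonzero entries in the same columns. Rigidity forbids this among the heaviest monomials, and for them the wish comes true. The proof therefore alternates two steps. Rigidity at one length gives few patterns, and few patterns give rigidity at twice the length.

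\subsection{Set-height formulas have low interval-rank}

\begin{lemma}[Low rank]\label{lem:formula}
A set-height-$H$ formula $C$ of size at most $s$ has degree at most $s$ and interval-rank at most $s^2$.
\end{lemma}

\begin{proof}
The degree of a formula is at most its number of leaves.

Give each $i\in[n]$ the address $(j_1,j_2,\ldots)$ defined by $i\in X_{h,j_h}$, where $h$ runs over the $\Pi$-layers that have to respect a partition. Order $[n]$ lexicographically by address, breaking ties arbitrarily. Then every set $X_{1,j_1}\cap\cdots\cap X_{h,j_h}$ is an interval.

Attach such an interval $J(G)$ to each gate $G$, as follows. The root gets $[n]$. If $G=\prod_jG_j$ lies in a partition-respecting layer $h$, then $G_j$ gets $J(G)\cap X_{h,j}$. Every other gate gets the interval of its parent. By the definition of the model, $G$ uses only variables indexed by $J(G)$.

Fix an interval $I$. A \emph{border} is a pair of neighbouring indices of which exactly one is in $I$. There are at most two borders. Let $\beta(G)$ be the number of borders contained in $J(G)$, and let $|G|$ be the size of the subformula at $G$. It suffices to show, by induction from the leaves, that
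$$\rk_I(G)\le|G|^{\beta(G)}.$$
If $G$ is a leaf or a monomial gate, then $\rk_I(G)\le1$. The same holds if $\beta(G)=0$, since $J(G)$ is then inside $I$ or disjoint from it. Otherwise we apply \eqref{eqn:rank} to the children $G_j$ of $G$. For a sum gate, $\beta(G_j)=\beta(G)\ge1$, so
$$\rk_I(G)\le\sum_j|G_j|^{\beta(G)}\le|G|^{\beta(G)}.$$
For a product gate, the $J(G_j)$ are disjoint subsets of $J(G)$. So $\sum_j\beta(G_j)\le\beta(G)$, and
\[\rk_I(G)\le\prod_j|G_j|^{\beta(G_j)}\le|G|^{\beta(G)}.\qedhere\]
\end{proof}

\section{Few patterns on a rigid set}\label{sec:few}

The following lemma takes the place of rank-concentration and of basis isolation.

\begin{lemma}[Triangular minor]\label{lem:few}
Let $f\ne0$. If $I$ is rigid under $w$, then $|\Top(w)_I|\le\rk_I(f)$.
\end{lemma}

\begin{proof}
List the elements $u_1,\ldots,u_m$ of $\Top(w)_I$ so that $w\cdot u_1\le\cdots\le w\cdot u_m$. For each $j$ pick $v_j$, supported outside $I$, with $u_j+v_j\in\Top(w)$. By rigidity the $v_j$ are distinct. Consider the submatrix of $M_I(f)$ with entries
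$$A_{i,j}:=\coef(u_i+v_j)(f),\qquad i,j\in[m].$$
Its diagonal entries are nonzero. If $i>j$, then $u_i+v_j$ weighs at least as much as $u_j+v_j$. Were $A_{i,j}$ nonzero, both vectors would lie in $\Top(w)$. But they are distinct and agree outside $I$, which contradicts rigidity. So $A$ is triangular and has rank $m$.
\end{proof}

\section{Isolating a monomial}\label{sec:isolate}

Fix integers $\delta,r\ge1$. Let $p$ be the least prime above $\max\{\delta,n^3r^4\}$, and put $B:=\delta p$ and $L:=\lceil\log_2n\rceil$. For $0\le a<p$ define
$$\kappa(a):=(a\bmod p,\ a^2\bmod p,\ \ldots,\ a^n\bmod p)\in\{0,\ldots,p-1\}^n.$$
Our candidate weights are
$$\cW_0:=\{(1,\ldots,1)\},\qquad\cW_{\ell+1}:=\{Bw+\kappa(a)\ :\ w\in\cW_\ell,\ 0\le a<p\}.$$
They depend only on $n,\delta,r$. By induction, $|\cW_\ell|\le p^\ell$, and the vectors in $\cW_\ell$ have entries less than $2B^\ell$.

\begin{theorem}[Unique heaviest monomial]\label{thm:isolate}
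Let $f\ne0$ have degree at most $\delta$ and interval-rank at most $r$. Then $|\Top(w)|=1$ for some $w\in\cW_L$.
\end{theorem}

\begin{proof}
Fix an order that witnesses the interval-rank. We show by induction on $\ell$ that
\begin{center}
\emph{under some $w\in\cW_\ell$, every interval of size at most $2^\ell$ is rigid.}
\end{center}
For $\ell=L$ this makes $[n]$ rigid, which is the theorem.
\smallskip

\noindent\textit{Base case ($\ell=0$).} Here the weight is the total degree. Two monomials of the same degree cannot differ in exactly one exponent.
\smallskip

\noindent\textit{Induction ($\ell$ to $\ell+1$).} Let $w\in\cW_\ell$ be given by the hypothesis, and let $I$ range over the nonempty intervals of size at most $2^{\ell+1}$. Each $I$ is a disjoint union of two intervals $I_1,I_2$ of size at most $2^\ell$. Both are rigid under $w$, so Lemma \ref{lem:few} gives
$$|\Top(w)_I|\le|\Top(w)_{I_1}|\cdot|\Top(w)_{I_2}|\le r^2.$$

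For distinct $u,u'\in\Top(w)_I$, the polynomial $\sum_{i=1}^n(u_i-u'_i)z^i$ is nonzero modulo $p$, because $|u_i-u'_i|\le\delta<p$. So it has at most $n$ roots modulo $p$. There are at most $n^2$ intervals, with at most $r^4$ pairs each, and $n^3r^4<p$. Hence some $a$ is a root of none of these polynomials. For this $a$,
\begin{equation}\label{eqn:hash}
u\mapsto\kappa(a)\cdot u\quad\text{is injective on each }\Top(w)_I.
\end{equation}

Let $w':=Bw+\kappa(a)\in\cW_{\ell+1}$. Every $e\in\rmS(f)$ has $0\le\kappa(a)\cdot e<B$. So $w'$ only breaks ties of $w$, and $\Top(w')\subseteq\Top(w)$. Now suppose that $e,e'\in\Top(w')$ agree outside $I$. They have equal weights under both $w'$ and $w$, hence under $\kappa(a)$. Cancelling their common part leaves $\kappa(a)\cdot e_I=\kappa(a)\cdot e'_I$. By \eqref{eqn:hash} we get $e_I=e'_I$, so $e=e'$. Thus $I$ is rigid under $w'$.
\end{proof}

\section{From weights to the hitting-set}\label{sec:hitting}

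\begin{lemma}[Hitting low interval-rank]\label{lem:hit}
Over any field, the $n$-variate polynomials of degree at most $\delta$ and interval-rank at most $r$ have a hitting-set constructible in time $(n\delta r)^{O(\log n)}$.
\end{lemma}

\begin{proof}
Let $T$ be a set of $N:=2\delta B^L$ elements of $\F$, or of an extension of $\F$. Put
$$\cH:=\{(t^{w_1},\ldots,t^{w_n})\ :\ w\in\cW_L,\ t\in T\}.$$
Given $f\ne0$ in the class, take $w$ from Theorem \ref{thm:isolate}. The univariate polynomial $f(y^{w_1},\ldots,y^{w_n})$ is nonzero, since exactly one monomial of $f$ contributes to the highest power of $y$. Its degree is less than $N$, so it does not vanish on all of $T$. Hence $\cH$ is a hitting-set.

In characteristic zero take $T=\{1,\ldots,N\}$. The coordinates are then integers of $O(N\log N)$ bits. In characteristic $q>0$ take $T\subseteq\F_{q^m}$, for the least $m$ with $q^m\ge N$, adjoining this field to $\F$ if necessary. If $m>1$ then $q^m<N^2$, so exhaustive search constructs $\F_{q^m}$ in time polynomial in $N$. In all cases $\cH$ can be listed in time polynomial in $np^LN$. By Bertrand's postulate $p\le2\delta n^3r^4$, so the time is $(n\delta r)^{O(\log n)}$.
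\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

By Lemma \ref{lem:formula}, we can apply Lemma \ref{lem:hit} with $\delta=s$ and $r=s^2$. \qed

\subsection{Proof of Corollary \ref{cor:semi}}

For any $I\subseteq[n]$, a sum of univariates $f$ can be written as $g(\bx_I)+g'(\bx_{[n]\setminus I})$. The binomial theorem then gives, in any characteristic,
\begin{equation}\label{eqn:power}
\rk_I(f^e)\le e+1\qquad(e\in\N).
\end{equation}
By \eqref{eqn:rank}, the given polynomial has interval-rank at most $s(s+1)^b$. Its degree is $s^{O(1)}$, so Lemma \ref{lem:hit} applies. \qed

\subsection{Proof of Corollary \ref{cor:powers}}

Order $[n]$ so that each $X_j$ is an interval. For an interval $I$, all but at most two of the $X_j$ are inside $I$ or disjoint from it. The factors on those sets have $\rk_I\le1$, and the others have $\rk_I\le s+1$ by \eqref{eqn:power}. So the interval-rank is at most $s(s+1)^2$. The degree is $s^{O(1)}$, and Lemma \ref{lem:hit} applies again. \qed

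\section{Conclusion}

The hitting-set for set-depth-$\D$ formulas rests on two facts. Such formulas have low rank across intervals, and rank bounds the number of heaviest patterns on a rigid set. The argument also reproves the ROABP theorem of \cite{AGKS15}. Indeed, cutting a width-$k$ program at the two ends of an interval $I$ writes its output as a sum of at most $k^2$ products $g(\bx_I)\,g'(\bx_{[n]\setminus I})$, so Lemma \ref{lem:hit} applies with $r=k^2$. The size is quasi-polynomial because each of the $\log n$ rounds uses a fresh hash function and a fresh scale. It would be interesting to know whether the rounds can share both, which would give a polynomial-size hitting-set over every field.

\end{document}
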